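# A Polynomial-Time Approximation Scheme for Stackelberg Spanning Tree Pricing in Planar Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cardinal, Demaine, Fiorini, Joret, Newman and Weimann (WINE 2009) proved that the Stackelberg minimum spanning tree game is NP-hard on planar graphs, and left open whether it has a polynomial-time approximation scheme there. The best published guarantee for planar graphs is the logarithmic ratio that holds for all graphs.

This paper gives such a scheme. It is deterministic, allows arbitrary nonnegative costs, and obtains a $1-\epsilon$ fraction of the optimal revenue in time $n^{O((1/\epsilon)\log(1/\epsilon))}$. It rests on a structural theorem: across each separator of a suitable decomposition, a nearly optimal pricing can be described with $O(\log(1/\epsilon))$ bits per separator vertex, however many different prices it uses.

## 1 Introduction

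What should the owner of some links in a network charge for them, if a customer will then buy the cheapest set of links that connects the network? An expensive link may lose the sale to a competitor. A cheap link may help the customer bypass one of the owner's expensive links. The *Stackelberg minimum spanning tree game* (StackMST) of Cardinal et al. [5] asks for the best compromise.

Formally, we are given a graph $G=(V,R\cup B)$. The *red* edges $R$ form a connected spanning subgraph and have nonnegative rational costs. The *leader* assigns a price in $[0,\infty]$ to each *blue* edge in $B$. The *follower* then buys a minimum spanning tree by Kruskal's algorithm, considering blue edges before red edges of the same weight. The *revenue* is the total price of the blue edges bought. It does not depend on how the remaining ties are broken [5]. We write $\mathrm{OPT}$ for the maximum revenue.

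In general graphs the problem is APX-hard [5]. Paper [6] showed that it remains NP-hard on planar graphs, solved it exactly on graphs of bounded treewidth, and raised the possibility of an approximation scheme for planar graphs. We show that one exists.

**Theorem 1.** *There is a deterministic algorithm that, given $0<\epsilon\le 1/2$ and a planar instance of StackMST with $n$ vertices and edges, finds prices with revenue at least $(1-\epsilon)\mathrm{OPT}$. Its running time is $n^{O((1/\epsilon)\log(1/\epsilon))}$ times a fixed polynomial in the input length.*

| | General graphs | Planar graphs | Bounded treewidth |
|---|---|---|---|
| Known results | APX-hard; ratio $O(\log n)$ [5] | NP-hard [6]; ratio $O(\log n)$ [5] | exact [6] |
| New result | | ratio $1+\epsilon$ | |

*Table 1. Polynomial-time guarantees for StackMST.*

The usual reduction from planar graphs to constant treewidth does not apply directly, because deleting a red edge can increase the leader's revenue. We therefore delete only blue edges. At a small loss, this yields a recursive decomposition whose separators have $k=O(\epsilon^{-1}\log n)$ vertices.

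The main challenge is the size of the dynamic program. To know what the follower does, we must know at which prices the separator vertices become connected to one another. There are $\Theta(\epsilon^{-1}\log n)$ relevant prices. Recording one per vertex gives $n^{\Theta(\log\log n)}$ states for fixed $\epsilon$.

The key is to make the boundaries unusually small at a few stages of the recursion. For each $a$, we reduce them to $O(k/2^a)$ at every $4^a$-th stage. This increases the total loss by only a constant factor. Now consider a piece of the follower's tree that reaches a given separator. Either it also reaches a nearby small boundary, and few pieces can do so, or its revenue can be charged to that part of the recursion alone. After we give up a little more revenue, the prices seen at a separator cluster near one base price, and they can be encoded in $O(k\log(1/\epsilon))$ bits.

*Roadmap.* Section 2 describes earlier work. Section 3 proves the structural theorem, and Section 4 gives the algorithm. Both use a decomposition lemma, which is proved in Section 5.

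## 2 Previous Work

Paper [5] introduced StackMST and proved it APX-hard with only two red costs. It also showed that giving all blue edges one common price achieves ratio $\min\{r,\,1+\ln|B|,\,1+\ln W\}$, where $r$ is the number of distinct red costs and $W$ is the largest ratio between them. That analysis is tight even on a path with doubled edges. Briest, Hoefer and Krysta [4] extended the single-price guarantee to a wide class of pricing games. Bilò et al. [3] studied special cases of StackMST and a generalization of it.

The closest work is [6]. Its exact algorithm runs in time $2^{O(t^3)}m+m^{O(t^2)}$ on graphs with $m$ edges and treewidth $t$. This is not polynomial for the logarithmic widths that arise here.

Several of our tools are standard. Recursing on planar separators, at a small loss per level, goes back to Grigni, Koutsoupias and Papadimitriou [10]. Our decomposition combines the separator argument of Lipton and Tarjan [12], a connected separator in the spirit of Miller [13], tree clustering as in Frederickson [9], and control of the number of holes as in Klein, Mozes and Sommer [11]. We also use Baker's shifting [2], multiplicative weights [1], and Turán's encoding of plane graphs [14].

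Dorn et al. [8] used planarity to bound the number of connectivity patterns across a separator. Cohen-Addad, Pilipczuk and Pilipczuk [7] removed a $\log\log n$ factor from the exponent for planar facility location by compressing the numbers stored on a separator. They used the fact that distances vary slowly along a shortest path. Prices at neighboring separator vertices can differ arbitrarily, so we need a different argument.

## 3 Structural Theorem

An edge *leaves* a vertex set if exactly one of its ends is in the set. We will use the following standard property of Kruskal's algorithm.

**Cut rule.** *An edge is bought if and only if it is the first edge, in the follower's order, to leave some vertex set.*

We begin by simplifying the instance. Delete loops, and delete all red edges outside one minimum spanning tree of $(V,R)$. Then replace each vertex by a path of red edges of cost 0, with one path vertex for each incident edge, in the order of a planar embedding.

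The number of blue edges bought at a price $\theta>0$ depends only on how the blue edges of price $\theta$ join the components formed by lighter edges. Hence these changes do not affect the revenue of any pricing. From now on $G$ is simple and planar, has $n$ vertices and maximum degree 3, and its red edges form a spanning tree $T$.

Let $q=\lceil 7/\epsilon\rceil$. We may assume that $n\ge q$ and $B\neq\emptyset$. Indeed, some optimal pricing uses only red costs and $\infty$ [5], so exhaustive search takes time $n^{O(n)}$. Fix a plane triangulation $H$ on $V$ that contains $G$, and put
$$D=\lceil\log_{3/2}2n\rceil,\qquad m=\lfloor\log_4 D\rfloor,\qquad k=\kappa qD,$$
where $\kappa$ is an absolute constant chosen in Section 5. All constants hidden in $O(\cdot)$ are absolute.

**Definition 1.** Let $G'$ be obtained from $G$ by deleting some blue edges.

1. A *region* is a nonempty set $U\subseteq V$ with $H[U]$ connected. Its *holes* are the vertex sets of the components of $H-U$. We write $\partial U$ for the set of all ends of the edges of $G'$ that leave $U$.
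2. A *hierarchy* is a sequence $P_0,\dots,P_D$ of partitions of $V$ into regions, each refining the previous one, where $P_0=\{V\}$ and $P_D$ consists of singletons.
3. A region $U\in P_j\setminus P_{j+1}$ is *split at stage $j$*. Its *children* are the parts of $P_{j+1}$ inside it. Its *bag* $X_U$ is the union of the sets $\partial U'$ over its children $U'$.
4. Let $1\le a\le m$, let $j<D$ be a multiple of $4^a$, and let $Y\in P_j$. The regions contained in $Y$ that are split at stages $j,\dots,j+4^a-1$ form an *$a$-block*, with *start* $j$ and *top* $Y$.

For each $a$, every split region $U$ belongs to exactly one $a$-block, denoted $\beta_a(U)$. The following lemma is proved in Section 5.

**Lemma 1.** *There is an absolute constant $K\ge1$ with the following property. Given positive integer weights $w$ on $B$, one can compute in polynomial time a set $Z\subseteq B$ with $w(Z)\le w(B)/q$, and a hierarchy for $G'=G-Z$, such that:*

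- *(a) every region of the hierarchy has at most 9 holes;*
- *(b) every bag has $O(k)$ vertices;*
- *(c) the top $Y$ of every $a$-block has $|\partial Y|=O(k/2^a)$;*
- *(d) the sizes of the bags in any $a$-block sum to at most $kK^{4^a}$.*

Next we describe pricings in a form that can be checked locally. Let $c^*$ be the largest cost of a red edge that lies on the $T$-path between the ends of some blue edge. No blue edge is bought at a price above $c^*$. Also $\mathrm{OPT}\ge c^*$, since by the cut rule the leader can sell one edge at this price. We may assume that $c^*>0$. Define
$$\theta_i=\frac{c^*}{qn}\Big(1+\frac1q\Big)^i\qquad(0\le i<L),$$
where $L=O(q\log n)$ is the least index at which this expression exceeds $c^*$.

**Definition 2.**

1. A *key* is a pair $\lambda=(i,r)$ of integers with $0\le i<L$ and $1\le r<q$. Its *grade* is $i$, and its *price* is $\theta(\lambda)=\theta_i$. Keys are ordered lexicographically.
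2. A *certificate* is a set $Q$ of blue edges, with a key $\lambda_e$ and a vertex set $S_e$ for each $e\in Q$, such that:
   - $e$ leaves $S_e$;
   - every red edge leaving $S_e$ costs at least $\theta(\lambda_e)$;
   - every other edge of $Q$ leaving $S_e$ has a key larger than $\lambda_e$.

   Its *value* is $\sum_{e\in Q}\theta(\lambda_e)$. It is *tidy* if distinct edges with equal keys have disjoint sets.
3. A *pattern* on $X\subseteq V$ is a family of distinct nonempty subsets of $X$, each with a key. The *pattern of a certificate* on $X$ consists of the nonempty sets of the form $S_e\cap X$. Each such set $A$ receives the largest key $\lambda_e$ for which $S_e\cap X=A$.

Given a certificate, price each $e\in Q$ at $\theta(\lambda_e)$ and every other blue edge at $\infty$. Break ties within $Q$ by key. By the cut rule all of $Q$ is bought, so the revenue equals the value of the certificate.

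**Theorem 2.** *Let $G'$ and its hierarchy be as in Lemma 1. In time $n^{O(q\log q)}$ one can compute, for each split region $U$, a list $\mathcal L_U$ of patterns on $X_U$, each with at most $2|X_U|$ sets, such that the following holds. There is a tidy certificate in $G'$, of value at least $\mathrm{OPT}(G')-4\,\mathrm{OPT}/q$, whose pattern on every bag $X_U$ belongs to $\mathcal L_U$.*

*Proof.* Fix an optimal pricing $p$ of $G'$. Let $M$ be the follower's tree, rooted at an arbitrary vertex. The revenue is $\mathrm{OPT}(G')\le\mathrm{OPT}$.

Give each blue edge $e\in M$ with $p(e)\ge\theta_0$ a *grade* $g(e)$, namely the largest $i$ with $\theta_i\le p(e)$. Other edges have no grade. The ungraded blue edges of $M$ earn at most $n\theta_0\le\mathrm{OPT}/q$. Rounding the remaining prices down to $\theta_{g(e)}$ loses at most another $\mathrm{OPT}/q$.

The *$i$-classes* are the vertex sets of the components left when all edges of grade at least $i$ are removed from $M$. For a graded edge $e$, let $S_e$ be the $g(e)$-class containing the lower end of $e$. Let $d(e)$ be the number of edges of grade exactly $g(e)$ on the path from the root through $e$.

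For some residue $s$, the edges with $d(e)\equiv s\pmod q$ have total rounded price at most $\mathrm{OPT}/q$. Discard them, and give each remaining graded edge the key
$$\lambda_e=\big(g(e),\ (d(e)-s)\bmod q\big).$$
Here and below, discarding an edge removes it from the certificate only. The tree $M$, its grades and its classes do not change.

The remaining graded edges form a certificate. A red edge leaving $S_e$ is not in $M$, and the $M$-path between its ends contains an edge of grade at least $g(e)$. Since $M$ is a minimum spanning tree, the red edge costs at least $\theta_{g(e)}$. Now let $f\ne e$ be a remaining graded edge that leaves $S_e$. It hangs directly below $S_e$, so either $g(f)>g(e)$, or $g(f)=g(e)$ and $d(f)=d(e)+1$. As $f$ was not discarded, $\lambda_f>\lambda_e$ in both cases.

Distinct edges of equal grade have disjoint sets, so the certificate is tidy. It remains a tidy certificate if more edges are discarded. We next decide which ones to discard.

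An *item* is a pair $(C,i)$, where $C$ is an $i$-class that does not contain the root. Its weight is $\theta_i$. The items with second coordinate $i$ correspond to the edges of grade at least $i$. Hence the total weight of all items is
$$\sum_e\sum_{i\le g(e)}\theta_i\ \le\ (q+1)\,\mathrm{OPT}.\tag{1}$$
An item $(C,i)$ is *local* to a block with top $Y$ if $C$ meets some bag of the block but does not meet $\partial Y$. Let $W_\beta$ be the total weight of the items local to block $\beta$.

**Lemma 2.** *For each $a$, an item is local to at most one $a$-block.*

*Proof.* Every bag of a block with top $Y$ is contained in $Y\cup\partial Y$. If $(C,i)$ is local to this block, then $C$ meets $Y$, avoids $\partial Y$, and is connected in $G'$. Thus $C\subseteq Y$. In particular, the item cannot be local to two $a$-blocks with the same start.

Suppose it is local to $a$-blocks with starts $j<j'$, and let $Y'$ be the top of the later one. Since $C$ meets a bag of the earlier block, it contains an end $v$ of an edge whose ends have been separated by stage $j+4^a\le j'$. These ends lie in different parts of $P_{j'}$. As $v\in C\subseteq Y'$, the edge leaves $Y'$. So $v\in\partial Y'$, a contradiction. ∎

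Give each split region $U$ the threshold
$$\tau_U=\frac1{q(q+1)^2k}\sum_{a=1}^m\frac{W_{\beta_a(U)}}{2^aK^{4^a}}.$$
By Lemma 1(d), Lemma 2 and (1),
$$\sum_U|X_U|\,\tau_U\ \le\ \frac1{q(q+1)^2}\sum_{a=1}^m2^{-a}\sum_{a\text{-blocks }\beta}W_\beta\ \le\ \frac{\mathrm{OPT}}{q(q+1)}.$$

Discard every edge $e$ for which $S_e$ meets a bag $X_U$ with $\theta_{g(e)}<\tau_U$. A fixed $U$ causes at most $|X_U|$ edges of each grade to be discarded, because their sets are disjoint. The prices $\theta_i$ below $\tau_U$ sum to at most $(q+1)\tau_U$. The loss is therefore at most $(q+1)\sum_U|X_U|\tau_U\le\mathrm{OPT}/q$.

The resulting certificate has the value claimed in the theorem. It remains to show that its pattern on each bag has a short description.

Fix $U$, and let $i_0$ be the least index with $\theta_{i_0}\ge\tau_U$. If there is none, the pattern is empty. Otherwise all its keys have grade at least $i_0$. Let $n_i$ be the number of $i$-classes that meet $X_U$. For $1\le a\le m$, let $h_a$ be the least integer with
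$$(1+1/q)^{h_a}\ \ge\ q(q+1)^2\,4^aK^{4^a}.$$
Since $(1+1/q)^q\ge2$, we have $h_a=O(q^24^a)$.

**Lemma 3.** *If $i\ge i_0+h_a$, then $n_i=O(k/2^a)$.*

*Proof.* Let $\beta=\beta_a(U)$, with top $Y$. By Lemma 1(c), $O(k/2^a)$ of the $i$-classes meet $\partial Y$. One class contains the root. Every other $i$-class meeting $X_U$ gives an item of weight $\theta_i$ that is local to $\beta$. The number of these is at most
$$\frac{W_\beta}{\theta_i}\ \le\ q(q+1)^2k\,2^aK^{4^a}\,\frac{\tau_U}{\theta_i}\ \le\ \frac k{2^a}.\qquad ∎$$

**Lemma 4.** *Consider a sequence of $O(k)$ grades, all at least $i_0$. Suppose that for every $i\ge i_0$ at most $2n_i$ entries are $i$ or larger. Given $i_0$, the sequence can be encoded in $O(k\log q)$ bits.*

*Proof.* Write each entry $i$ as $i-i_0$, in a prefix code that uses $O(\log(2+i-i_0))$ bits. The entries below $i_0+h_1$ take $O(\log q)$ bits each.

For $1\le a<m$, Lemma 3 shows that $O(k/2^a)$ entries lie in $[i_0+h_a,\ i_0+h_{a+1})$. These take $O(a+\log q)$ bits each, and the sum over $a$ is $O(k\log q)$.

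There remain $O(k/2^m)=O(k/\sqrt D)$ entries. They take $O(\log L)=O(\log q+\log D)$ bits each, which again totals $O(k\log q)$. ∎

The *skeleton* is the tree obtained from $M$ by repeatedly deleting leaves outside $X_U$ and suppressing vertices of degree 2 outside $X_U$. The vertices of $X_U$ keep their names, and the other vertices are unnamed. The skeleton has at most $2|X_U|$ vertices.

**Lemma 5.** *Given $H$, $G'$, the hierarchy and $U$, the skeleton can be recovered in polynomial time from $O(k)$ bits.*

*Proof.* Call the children and the holes of $U$ *pieces*. The pieces partition $V$, and $X_U$ is exactly the set of ends of the edges of $G'$ that join different pieces. There are $O(k)$ such edges. We use one bit for each to say whether it is in $M$.

For a piece $P$, let $b=|X_U\cap P|$, and let $F$ be the forest obtained from $M[P]$ by the deletions and suppressions above. Every component of $F$ meets $X_U$. It suffices to describe $F$ in $O(b)$ bits.

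The graph $H-P$ has at most 9 components. For a child this is Lemma 1(a), and for a hole $H-P$ is connected. Contract each component to a single vertex, called a *hub*. For each vertex of $X_U\cap P$, keep one edge joining it to a hub. Delete all other edges at the hubs, and delete any isolated hubs. These choices do not depend on $M$, so the decoder knows the cyclic order of the named neighbors of each hub.

The forest $F$, the hubs and the kept edges form a plane graph with $O(b)$ edges and at most 9 components. A connected plane graph can be encoded, together with its cyclic orders, in 4 bits per edge. To do so, walk around a spanning tree. Write one kind of bracket whenever a tree edge is traversed, and another kind whenever an end of a non-tree edge is passed. Each kind of bracket is properly nested, so the graph can be reconstructed.

Finally, for each hub, use $O(\log(b+1))$ bits to identify the hub and one prescribed edge at it. The known cyclic orders then identify every vertex of $X_U\cap P$. ∎

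Each skeleton edge stands for a path of $M$. Label it with the largest grade on that path if this is at least $i_0$, and leave it blank otherwise. For $i\ge i_0$, removing the edges with labels at least $i$ partitions $X_U$ exactly as the $i$-classes do.

At most $2n_i$ labels are $i$ or larger. To see this, contract all other skeleton edges. Every unnamed skeleton vertex has degree at least 3, so in the resulting tree every node of degree at most 2 contains a vertex of $X_U$. At least half the nodes of any tree have degree at most 2, so this tree has at most $2n_i$ nodes. Thus Lemma 4 applies to the labels.

The labeled skeleton determines the family $\mathcal F$ of nonempty sets $C\cap X_U$, where $C$ ranges over all $i$-classes with $i\ge i_0$. This family is laminar, so it has at most $2|X_U|$ members. It contains every set of the pattern, and we use one bit per member to say which sets occur.

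The sets of the pattern whose keys have grade at least $i$ form a laminar family of unions of $n_i$ disjoint sets. There are therefore at most $2n_i$ of them, and Lemma 4 applies to the grades of the keys too. The second coordinates of the keys take $O(k\log q)$ bits, and $i_0$ takes $O(\log L)$ bits.

Altogether, the pattern is described by $O(k\log q)=O(q\log q\log n)$ bits. Let $\mathcal L_U$ consist of the empty pattern and of all patterns obtained by decoding strings of at most this length, ignoring malformed strings. The decoder does not need to know $p$, $M$ or the thresholds. This completes the proof of Theorem 2. ∎

## 4 The Algorithm

We first show how to search the lists of Theorem 2. Then we choose the weights to be used in Lemma 1.

Arrange the split regions in a tree, by the child relation. Their bags form a tree decomposition of $G'$. Indeed, add the singletons to this tree as leaves. For an edge $uv$, the regions having a child that $uv$ leaves are exactly the inner nodes of the path from $\{u\}$ to $\{v\}$. So some bag contains both $u$ and $v$. Moreover, the bags containing $v$ form a union of paths through the parent of $\{v\}$, which is connected.

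Replace each node by a path of copies with the same bag and the same list. We can do this so that the tree has $O(n)$ nodes and maximum degree 3, each edge of $G'$ is assigned to one node whose bag contains both its ends, and no node is assigned more than one edge. Write $X_x$ for the bag of node $x$.

**Definition 3.** A *state* at $x$ is a pattern from the list of $x$, with a *pointer* for each of its sets. A pointer is either $x$ or a neighbor of $x$. We call the resulting triples $(A,\lambda,z)$ of set, key and pointer *marks*. A state must satisfy two conditions.

- **(S1)** If the edge assigned to $x$ is red and leaves the set of a mark $(A,\lambda,z)$, then it costs at least $\theta(\lambda)$.
- **(S2)** If a mark $(A,\lambda,x)$ points to $x$ itself, then $x$ is assigned a blue edge $e$, the edge $e$ leaves $A$, and every other mark whose set $e$ leaves has a key smaller than $\lambda$.

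By (S2), at most one mark points to $x$. If one does, we say that $e$ is *sold with key $\lambda$*, and the state *earns* $\theta(\lambda)$. Otherwise it earns 0.

States at adjacent nodes $x,y$, with $I=X_x\cap X_y$, are *compatible* if the following holds, and also holds with $x$ and $y$ exchanged.

- **(C)** Every mark $(A,\lambda,z)$ at $x$ with $A\cap I\ne\emptyset$ has a *continuation* at $y$. This is a mark $(A',\lambda',z')$ with $A'\cap I=A\cap I$ and $\lambda'\ge\lambda$, such that if $\lambda'=\lambda$ and $z\ne y$, then $z'=x$.

A *selection* is a choice of one state at each node such that adjacent states are compatible.

**Lemma 6.** *The edges sold by a selection, with their keys, can be extended to a certificate.*

*Proof.* Suppose $e$ is sold with key $\lambda_e$ at node $x_0$. Root the tree at $x_0$, and choose the mark at $x_0$ that points to $x_0$. Work away from the root. Whenever the set of the mark chosen at $x$ meets the bag of a child $y$, choose a continuation of that mark at $y$.

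Let $A_x$ be the set chosen at $x$, or $\emptyset$ if no mark is chosen there. Put $S_e=\bigcup_xA_x$. The sets at adjacent nodes agree on the intersection of their bags. As the bags form a tree decomposition, $S_e\cap X_x=A_x$ for every $x$. In particular, $e$ leaves $S_e$.

Keys do not decrease away from $x_0$, so all chosen keys are at least $\lambda_e$. By (C) and induction, a chosen mark with key exactly $\lambda_e$, at a node other than $x_0$, points to the parent of that node.

A red edge that leaves $S_e$ leaves the set chosen at its own node. By (S1), it costs at least $\theta(\lambda_e)$.

Now let $f\ne e$ be a sold edge that leaves $S_e$. Let $y\ne x_0$ be its node, and let $\lambda\ge\lambda_e$ be the key of the mark chosen at $y$. If this mark points to $y$, then $\lambda_f=\lambda$, and $\lambda\ne\lambda_e$ by the observation about pointers above. If it does not, then $\lambda_f>\lambda$ by (S2). Either way $\lambda_f>\lambda_e$. ∎

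**Lemma 7.** *If the patterns of a tidy certificate in $G'$ belong to the lists, then some selection earns the value of that certificate.*

*Proof.* Use the certificate's pattern at each node $x$. By tidiness, each set with its key comes from a unique edge $e\in Q$. Point it to $x$ if $e$ is assigned to $x$, and otherwise to the neighbor of $x$ in the direction of the node of $e$. Conditions (S1) and (S2) follow from the definition of a certificate.

Every $e\in Q$ is sold at its own node $x$. For if $f\neq e$ and $S_f\cap X_x=S_e\cap X_x$, then $e$ leaves $S_f$, and so $\lambda_f<\lambda_e$. Thus the mark with set $S_e\cap X_x$ comes from $e$.

To check (C), take a mark at $x$ that comes from $e$ and whose set meets $I$. The mark at $y$ with set $S_e\cap X_y$ agrees with it on $I$ and has key at least $\lambda_e$. If the keys are equal, then by tidiness this mark also comes from $e$. If, in addition, the mark at $x$ does not point to $y$, then the node of $e$ lies on the side of $x$. The mark at $y$ then points to $x$. ∎

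A selection of maximum earnings is found by dynamic programming. Root the tree. For each node and each state at it, compute the maximum earnings in the subtree. This is the state's own earnings plus, for each child, the best value among the compatible states at that child.

A node has at most $|\mathcal L_U|\cdot4^{2|X_U|}=n^{O(q\log q)}$ states, so this takes $n^{O(q\log q)}$ arithmetic operations. By Theorem 2 and Lemmas 6 and 7, we obtain prices with revenue at least
$$\mathrm{OPT}(G')-4\,\mathrm{OPT}/q.\tag{2}$$
The deleted edges are priced at $\infty$, so this revenue is also attained in $G$.

*Proof of Theorem 1.* We do not know which blue edges matter to the optimum, so we try several sets $Z$. Run $\rho=q\lceil\log_22n\rceil$ rounds. In each round, give each blue edge the weight $2^x$, where $x$ is the number of earlier rounds in which it belonged to $Z$. Apply Lemma 1 to these weights and run the dynamic program on $G-Z$. Output the best pricing found in any round.

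The total weight starts at $|B|\le2n$ and grows by a factor of at most $1+1/q$ per round. So an edge that belongs to $Z$ in $x$ rounds satisfies $2^x\le2n(1+1/q)^\rho$. This gives $x\le3\rho/q$.

Fix an optimal pricing of $G$. By averaging, there is a round in which the bought edges lying in $Z$ have total price at most $3\,\mathrm{OPT}/q$. By the cut rule, the other bought edges are still bought in $G-Z$. Hence $\mathrm{OPT}(G-Z)\ge(1-3/q)\mathrm{OPT}$ in that round, and (2) is at least
$$(1-7/q)\,\mathrm{OPT}\ \ge\ (1-\epsilon)\,\mathrm{OPT}.$$
All numbers used have polynomial bit length, so the running time is as stated. ∎

## 5 A Lemma for Decomposing the Graph

In this section we prove Lemma 1. We use the following result of Lipton and Tarjan [12, Lemma 2 and its proof]. Given a planar graph with nonnegative vertex weights and a rooted spanning tree, one can find in polynomial time two tree paths from the root whose removal leaves no component with more than $2/3$ of the total weight.

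**Lemma 8.** *Let $J$ be an $N$-vertex graph obtained from $H$ by contracting edges, with nonnegative vertex weights. One can find in polynomial time a connected set $\Sigma$ of $O(\sqrt N)$ vertices such that each component of $J-\Sigma$ has at most $2/3$ of the total weight.*

*Proof.* We first observe that if a vertex set $C$ and its complement are both nonempty and connected, then the vertices of $C$ with a neighbor outside $C$ form a connected set. In $H$, the edges leaving $C$ form a cycle of the dual graph. Consecutive edges of this cycle lie on a common triangle, so their ends in $C$ are equal or adjacent. The property is inherited by contractions of $H$.

Let $L_0,L_1,\dots$ be the breadth-first layers of $J$ from any vertex, and let $J_i$ be the subgraph induced by layers $i$ and above. For $i\ge1$, a component $C$ of $J_i$ has a connected complement. Its vertices with outside neighbors are exactly those of $C\cap L_i$. Hence $C\cap L_i$ is connected, and this is also true for $i=0$.

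If the total weight is 0, any single vertex will do. Otherwise scale it to 1. Let $i^*$ be the largest index for which $J_{i^*}$ has a component of weight more than $1/2$, and let $s=\lceil\sqrt N\rceil$. Choose indices $i_1\ge0$ and $i_2$ with
$$i^*-s<i_1\le i^*<i_2\le i^*+s,\qquad|L_{i_1}|\le s,\qquad|L_{i_2}|\le s.$$
These exist because $|L_0|=1$ and any $s$ layers include one with at most $s$ vertices. Empty layers are allowed.

Let $C$ be the component of $J_{i_1}$ of weight more than $1/2$. Contract the complement of $C$, together with $C\cap L_{i_1}$, to a root. Contract each component $C'$ of $J_{i_2}$ inside $C$ to a single vertex. Weights add under contraction. The resulting planar graph has a spanning tree of depth at most $2s$ that follows the layers, and the sets $C'$ are leaves of this tree.

Take the two paths given by the result of Lipton and Tarjan. Let $\Sigma$ consist of $C\cap L_{i_1}$, the uncontracted vertices on the paths, and $C'\cap L_{i_2}$ for the at most two sets $C'$ on the paths. This set is connected and has $O(s)$ vertices.

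A component of $J-\Sigma$ either lies outside $C$, or lies within one set $C'$, or corresponds to part of a component left by the two paths. In the first two cases its weight is at most $1/2$, and in the third it is at most $2/3$. ∎

Give each vertex $v$ the *mass*
$$\mu(v)=\frac1{2n}+\frac1{4w(B)}\sum_{e\in B:\ v\in e}w(e).$$
The total mass is 1. As the construction proceeds, let $b(U)$ be the number of undeleted edges of $G$ that leave $U$.

**Lemma 9.** *Let $U$ be a region with at least two vertices and at most 9 holes, let $b=b(U)$, and let $t\ge2$. In polynomial time one can delete some blue edges with both ends in $U$, and partition $U$ into child regions, so that:*

1. *each child has at most 9 holes;*
2. *each child that is not a singleton has mass at most $\frac23\mu(U)$;*
3. *each child $U'$ has $b(U')\le\frac23b+O(t+\sqrt b)$, and $\sum_{U'}b(U')\le b+O(t+\sqrt b)$;*
4. *the deleted edges have total weight $O\big((t+\sqrt b)/t^2\big)\,\mu(U)\,w(B)$.*

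*Proof.* We first choose some vertices of $U$, called *pins*. Root each tree of the forest $T[U]$. Repeatedly pin a lowest vertex whose remaining subtree has mass more than $\mu(U)/t^2$, and set that subtree aside. This happens at most $t^2$ times. Next, pin every vertex of $U$ that is an end of an undeleted edge leaving $U$. Finally, close the set of pins under lowest common ancestors within each tree. This at most doubles their number.

The *clusters* are the individual pins and the components of $T[U]$ minus the pins. Call the latter clusters *plain*. A plain cluster has mass at most $\mu(U)/t^2$. It is left by one or two red edges: at least one because $T$ is connected, and at most two because of the closure under common ancestors. These edges end at pins. As degrees are at most 3, there are $O(t^2+b)$ clusters.

Form $J$ from $H$ by contracting every cluster and every hole of $U$. Apply Lemma 8 three times, with the following weights, where unmentioned vertices have weight 0.

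- Each cluster is weighted by its mass.
- Each cluster is weighted by the number of its undeleted edges that leave $U$.
- Each hole has weight 1.

Call the three separators $\Sigma_1,\Sigma_2,\Sigma_3$. Their union $\Sigma$ has size $O(t+\sqrt b)$.

Delete all blue edges that leave a plain cluster in $\Sigma$. Any such edge not previously deleted has both ends in $U$, by the choice of pins. The children are the clusters in $\Sigma$, together with the components of $H[U]$ that remain after these clusters are removed.

Claim 4 holds because the blue edges at a plain cluster have total weight at most $4w(B)\mu(U)/t^2$.

Each cluster in $\Sigma$ is now left by at most three undeleted edges. Every edge between two children leaves such a cluster, which gives the bound on the sum in Claim 3.

Consider a child that is a cluster in $\Sigma$. It is a singleton or has mass at most $\mu(U)/4$. Since $T$ is a spanning tree, each of its holes is joined to it by a red edge, so it has at most three holes. Thus Claims 1–3 hold for this child.

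Any other child $U'$ lies within one component of $J-\Sigma_i$, for each $i$. The choices of $\Sigma_1$ and $\Sigma_2$ give Claims 2 and 3.

For Claim 1, every hole of $U'$ contains a neighbor of $U'$. This neighbor is either represented in $\Sigma$ or lies in a hole of $U$ that is not in $\Sigma$. Each $\Sigma_i$ represents a connected set disjoint from $U'$, so the first case accounts for at most three holes. A hole of $U$ in the second case lies in the same component of $J-\Sigma_3$ as $U'$. There are at most $\frac23\cdot9=6$ of these. ∎

*Proof of Lemma 1.* Let $\delta_a(j)$ be the least nonnegative integer for which $j+\delta_a(j)$ is a multiple of $4^a$. For $0\le j\le D$, put
$$t_j=\min\Big\{k,\ \min_{1\le a\le m}\frac k{2^a}\Big(\frac43\Big)^{\delta_a(j)}\Big\}.$$
Then $2\le k/\sqrt D\le t_j\le k$ and $t_{j+1}\ge\frac34t_j$. Also $t_j\le k/2^a$ whenever $4^a$ divides $j$.

Over any $4^a$ consecutive values of $j$, the numbers $(3/4)^{\delta_a(j)}$ sum to at most 4. Since $4^a\le D$, it follows that
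$$\sum_{j<D}\frac1{t_j}\ \le\ \frac1k\Big(D+\sum_{a=1}^m2^a\cdot\frac{2D}{4^a}\cdot4\Big)\ \le\ \frac{9D}k.\tag{3}$$

For a sufficiently large absolute constant $\gamma$, we maintain the following invariant:

> Every $U\in P_j$ has at most 9 holes and satisfies $b(U)\le\gamma t_j$. Unless it is a singleton, it also satisfies $\mu(U)\le(2/3)^j$.

This holds for $P_0=\{V\}$. At stage $j$, leave unchanged each region that already satisfies the invariant for $j+1$. This includes all singletons. Split every other region by Lemma 9, with $t=t_j$. Each child $U'$ satisfies
$$b(U')\ \le\ \tfrac23\gamma t_j+O(\sqrt\gamma\,t_j)\ \le\ \tfrac34\gamma t_j\ \le\ \gamma t_{j+1},$$
where the middle inequality determines how large $\gamma$ must be. The other parts of the invariant follow directly from Lemma 9.

A region with two or more vertices has mass at least $1/n>(2/3)^D$, so $P_D$ consists of singletons. Let $Z$ be the set of all deleted edges. An edge that already joins two different regions is never deleted later. Hence the values $b(U)$ used above are those of the final graph $G'=G-Z$.

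The regions split at stage $j$ are disjoint, so that stage deletes weight $O(w(B)/t_j)$. By (3),
$$w(Z)=O(D/k)\,w(B).$$
The hidden constant does not depend on $\kappa$. Choosing $\kappa$ large enough therefore gives $w(Z)\le w(B)/q$.

Part (a) is in the invariant. The bag of a region split at stage $j$ has size at most $2\sum_{U'}b(U')=O(t_j)$, which proves (b). The top $Y$ of an $a$-block with start $j$ has $|\partial Y|\le2\gamma t_j\le2\gamma k/2^a$, which proves (c).

For (d), consider a nonempty $a$-block with start $j$ and top $Y$. Let $b_s$ be the sum of $b(U)$ over the regions $U\in P_{j+s}$ contained in $Y$. Then $b_0\le\gamma k$, and each split at stage $j+s$ adds $O(t_{j+s})$ to this sum. There are two reasons why a region may be split at this stage.

- Its mass exceeds $(2/3)^{j+s+1}$. As $\mu(Y)\le(2/3)^j$, at most $(3/2)^{s+1}$ such regions lie in $Y$. Each adds $O(k)$.
- It has $b(U)>\gamma t_{j+s+1}\ge\frac34\gamma t_{j+s}$. It then adds $O(b(U))$.

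Thus $b_{s+1}=O\big(b_s+(3/2)^sk\big)$, and so $b_s\le kK_0^{s+1}$ for an absolute constant $K_0$. The bags of the block at stage $j+s$ have total size at most $2b_{s+1}$. Summing over the at most $4^a$ stages of the block gives (d), for a suitable absolute constant $K$. ∎

The exponent in Theorem 1 depends on $\epsilon$, and we do not know whether a running time of $f(\epsilon)\,n^{O(1)}$ is possible. The proof also does not cover all minor-closed classes, since Lemmas 5 and 8 use the plane embedding.
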